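# Tian's Clifford category over the integers: a basis theorem and the stackability conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian constructed a diagrammatic monoidal dg category over $\mathbb F_2$ whose Grothendieck ring is an infinite-dimensional Clifford algebra. We lift it to every commutative ring and determine its structure. We give bases of all morphism complexes, prove Tian's conjecture on their cohomology, and upgrade the isomorphism of Grothendieck rings to a derived equivalence with an explicit poset. This computes all the K-groups. The Fock representation also lifts to every commutative ring, and the categorical action is faithful.

## 1. Introduction

For $J\subseteq\mathbb Z$, let $Cl_J$ be the ring with generators $a_i$ ($i\in J$) and relations
$$a_i^2=0,\qquad a_ia_j+a_ja_i=\delta_{|i-j|,1}.$$
The Fock module $\Lambda$ of $Cl_{\mathbb Z}$ has a basis of wedges $v_1\wedge v_2\wedge\cdots$, where $v_1<v_2<\cdots$ are eventually consecutive integers. The action is determined by two rules: $a_{2j}$ wedges with $j$, and $a_{2j-1}$ kills $m\wedge(m+1)\wedge\cdots$ for $m>j$.

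### Previous results

Tian [T2, Theorems 1.1 and 1.2] defined, by generators and relations, a monoidal dg category $\mathcal{CL}$ over $\mathbb F_2$ with $K_0(\mathcal{CL})\cong Cl_{\mathbb Z}$. He also constructed a module category with Grothendieck group $\Lambda$. He left the morphism spaces undetermined, including $\operatorname{End}(\mathbf 1)$ [T2, Remark 2.6], and conjectured that their cohomology is given by contact topology [T2, Conjecture 2.11].

The closest other results are these.

* In [T1], Tian lifted the multiplication of a finite Clifford algebra to a functor between module categories over $\mathbb F_2$, without constructing a monoidal structure. The poset in our theorem comes from the quiver of that paper.
* In [T3], he extended the Fock space bimodules to characteristic zero. There the Clifford category is defined inside a derived category of bimodules, rather than by a presentation.
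* Honda and Tian [HT] embedded the contact category of a disk, over $\mathbb F_2$, fully faithfully in a triangulated category; see also Cooper [Co]. Those results do not compute morphisms in $\mathcal{CL}$.
* Brundan, Savage and Webster [BSW] proved basis theorems for Frobenius Heisenberg categories. Their upward crossings are invertible, whereas some of Tian's square to zero.

To our knowledge, both the basis problem and the conjecture have remained open, even over $\mathbb F_2$.

### The new result

We consider words in letters $X_i$, $i\in\mathbb Z$. The empty word is $\mathbf 1$. Let $U^*$ (respectively $U^\dagger$) be the word $U$ reversed, with every label decreased (respectively increased) by one. Put
$$\mu(i,j)=\begin{cases}1&j=i+1,\\ 2& i\text{ odd},\ j\text{ even},\ j<i,\\ 2& i\text{ even},\ j\text{ odd},\ j>i+1,\\ 0&\text{otherwise.}\end{cases}$$
The *Wick number* of a word is
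$$\operatorname{wk}(X_{i_1}\cdots X_{i_n})=\sum_{M}\ \prod_{\{p<q\}\in M}\mu(i_p,i_q),$$
where $M$ runs over the perfect matchings of $\{1,\dots,n\}$.

Let $\Pi_J$ be the poset of finite subsets of $J$ in which $S\preceq T$ means that $S\subseteq T$ and $T\setminus S$ is a disjoint union of pairs $\{i,i+1\}$. Its linearization $k\Pi_J$ is a dg category concentrated in degree zero. We write $\operatorname{Tw}$ for one-sided twisted complexes and $\operatorname{Perf}$ for perfect modules.

**Main Theorem.** *Let $k$ be a nonzero commutative ring. The monoidal dg category $\mathcal C=\mathcal C_k$ of §2, whose objects are the words, satisfies $\operatorname{Tw}\mathcal C_{\mathbb F_2}=\mathcal{CL}$ and has the following properties.*

1. **Basis theorem.** *$\operatorname{Hom}(U,V)$ is a free $k$-module of rank $\operatorname{wk}(U^*V)$, with an explicit basis of diagrams. In particular $\operatorname{End}(\mathbf 1)=k$.*

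2. **Tian's conjecture.** *The cohomology of $\operatorname{Hom}(U,V)$ is $k$, in a single degree, if the dividing set of $V$ is stackable over that of $U$ (see §6). Otherwise it is zero.*

3. **Derived equivalence.** *For $J\subseteq\mathbb Z$, let $\mathcal C_J$ be the full monoidal subcategory of words with labels in $J$. There is a quasi-equivalence $\operatorname{Tw}(k\Pi_J)\to\operatorname{Tw}\mathcal C_J$. Moreover,*
$$K_0(\operatorname{Tw}\mathcal C_J)\cong Cl_J\ \text{ as rings},\qquad K_n(\operatorname{Perf}\mathcal C_J)\cong Cl_J\otimes K_n(k)\ \text{ for all }n.$$
*If $K_0(k)=\mathbb Z$, for instance if $k$ is $\mathbb Z$ or a field, then $H^0\operatorname{Tw}\mathcal C_J$ is idempotent complete.*

4. **Fock module.** *There is a dg module category $\mathcal V$ over $\mathcal C$ with $K_0(\operatorname{Tw}\mathcal V)\cong\Lambda$ as a $Cl_{\mathbb Z}$-module and $K_n(\operatorname{Perf}\mathcal V)\cong\Lambda\otimes K_n(k)$. The action is faithful: no nonzero morphism of $\mathcal C$ acts as zero.*

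The main new tool is Lemma 4.1. Carrying a leg of a diagram once around the diagram lowers its label by two. When that label is below all the other boundary labels, this operation is invertible. After enough turns the leg can be pulled off the diagram, leaving a curl that is zero or exact. This replaces a straightening algorithm for diagrams.

## 2. The category

All categories are $k$-linear and $\mathbb Z$-graded. Monoidal categories obey the Koszul rule, so odd morphisms on disjoint strands anticommute. We compose from right to left. For the morphisms $s,x,c,\sigma,\sigma',t$ below, a single subscript gives the position of the leftmost strand involved.

### 2.1. Generators and relations

The form of our presentation follows that of Heisenberg categories [Kh, Br]. Write $E_a=X_{2a}$ and $F_a=X_{2a-1}$. The strict monoidal category $\mathcal C$ has the following generating morphisms:

* cups $\cup_i:\mathbf 1\to X_iX_{i+1}$ and caps $\cap_i:X_{i+1}X_i\to\mathbf 1$, of degree $0$;
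* dots $x:E_{a+1}\to E_a$, of degree $0$;
* crossings $s=s_{a,b}:E_aE_b\to E_bE_a$, of degree $1$ if $a>b$ and $-1$ if $a\le b$.

There are four groups of relations, (Z), (A), (C) and (I). The first is
$$(1\otimes\cap_i)(\cup_i\otimes1)=1,\qquad(\cap_i\otimes1)(1\otimes\cup_i)=1.\tag{Z}$$
It gives adjunctions
$$\operatorname{Hom}(X_iU,V)\cong\operatorname{Hom}(U,X_{i-1}V),\qquad \operatorname{Hom}(UX_i,V)\cong\operatorname{Hom}(U,VX_{i+1}),\tag{2.1}$$
and a mate $f^*:V^*\to U^*$ for each $f:U\to V$. For $f:X_iX_j\to X_jX_i$, define its rotation
$$\rho(f)=(1\otimes1\otimes\cap_{i-1})(1\otimes f\otimes1)(\cup_{i-1}\otimes1\otimes1):X_jX_{i-1}\to X_{i-1}X_j.$$
The operation $\rho$ is invertible, and $\rho^2(f)=f^*$. Next we impose
$$s^2=1-\delta_{ab}\ \text{ on }E_aE_b,\qquad s_1s_2s_1=s_2s_1s_2,\qquad x^2=0,\qquad x_1=sx_2s,\tag{A}$$
$$s^{**}=-s,\qquad x^{**}=x.\tag{C}$$

Name the cups and caps by parity:
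$$\eta:\mathbf 1\to F_aE_a,\quad \varepsilon:E_aF_a\to\mathbf 1,\quad \eta':\mathbf 1\to E_aF_{a+1},\quad \varepsilon':F_{a+1}E_a\to\mathbf 1.$$
Put
$$\sigma=\rho(s_{a,b}):E_bF_a\to F_aE_b,\qquad \sigma'=\rho^{-1}(s_{b,a-1}):F_aE_b\to E_bF_a.$$
Define $\iota:\mathbf 1\to F_aE_b$ and $\pi:F_aE_b\to\mathbf 1$ by
$$(\iota,\pi)=(\eta,\ \varepsilon'x_2)\ \text{ if }b=a,\qquad (\iota,\pi)=(x_2\eta,\ \varepsilon')\ \text{ if }b=a-1.$$
The last relation is that
$$(\sigma\ \ \iota):E_bF_a\oplus\mathbf 1\to F_aE_b\quad\text{and}\quad\binom{\sigma'}{\pi}\quad\text{are mutually inverse.}\tag{I}$$
If $b\notin\{a,a-1\}$, the summand $\mathbf 1$ and the maps $\iota,\pi$ are omitted. We suppress grading shifts in direct sums.

Two consequences will be used often. From (Z),
$$\begin{aligned}s_2(\eta\otimes1)&=\sigma_1(1\otimes\eta),&(1\otimes\varepsilon)s_1&=(\varepsilon\otimes1)\sigma_2,\\ \sigma'_2(\eta'\otimes1)&=s_1(1\otimes\eta'),&(1\otimes\varepsilon')\sigma'_1&=(\varepsilon'\otimes1)s_2.\end{aligned}\tag{2.2}$$
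From (A),
$$sx_1=(1-\delta_{ab})x_2s\ \text{ on }E_{a+1}E_b,\qquad x_1s=(1-\delta_{ab})sx_2\ \text{ on }E_aE_b.\tag{2.3}$$

For any $i,j$, let $t=t_{i,j}:X_iX_j\to X_jX_i$ be the crossing $\rho^r(s)$ with these labels, where $0\le r\le3$. According to parity, $t$ is $s$, $\sigma$, $s^*$ or $-\sigma'$. Rotation takes crossings to crossings, up to sign. If $|i-j|>1$, then $t_{j,i}t_{i,j}=\pm1$.

### 2.2. The differential

For $f:UE_a\to VE_{a+1}$, let $\operatorname{cl}(f)=(1\otimes\varepsilon)(f\otimes1)(1\otimes\eta')$. The *right curl* is $c=\operatorname{cl}(s_{a+1,a}):E_{a+1}\to E_a$. The definitions give
$$c_2\eta=\sigma\eta',\qquad\varepsilon'c_2=\varepsilon\sigma'.$$

**Proposition 2.1.** *The formulas*
$$d\cup_i=d\cap_i=0,\qquad ds_{a,b}=(-1)^a\delta_{ab},\qquad dx=(-1)^ac\quad(x:E_{a+1}\to E_a)$$
*make $\mathcal C$ a monoidal dg category.*

*Proof.* They define a derivation of the category presented by (Z) alone. It commutes with $\rho$, and $d^2=0$ because $dc=0$. We check that $d$ of every other relation vanishes in $\mathcal C$.

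*Relation (C).* The double mate is a monoidal functor that lowers labels by two and preserves cups and caps. Hence $c^{**}=-c$. The factors $(-1)^a$ then make both relations compatible with $d$.

*Relation (I).* If $b=a$, then $\sigma'$ and $\iota$ are closed, and
$$d\sigma=(-1)^a\iota\varepsilon,\qquad d\pi=-(-1)^a\varepsilon\sigma'.\tag{2.4}$$
If $b=a-1$, then $\sigma$ and $\pi$ are closed, and
$$d\sigma'=(-1)^b\eta'\pi,\qquad d\iota=(-1)^b\sigma\eta'.\tag{2.5}$$
Since $\sigma,\sigma'$ are odd, substitution and (I) show that $d$ kills $\sigma'\sigma$, $\sigma'\iota$, $\pi\sigma$, $\pi\iota$ and $\sigma\sigma'+\iota\pi$. For other $b$, both $\sigma$ and $\sigma'$ are closed.

*Relation (A).* Clearly $d(s^2)=0$. Put $d_{ab}=(-1)^a\delta_{ab}$. On $E_aE_bE_e$, the two sides of the braid relation have differentials
$$d_{be}s_2s_1-d_{ae}s_p^2+d_{ab}s_1s_2,\qquad p=1,2.$$
These agree, because $s_1^2=s_2^2$ when $a=e$.

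For $x^2=0$ we need $cx=xc$. The relation $x^{**}=x$ lets a dot travel around a closed strand. Together with (2.3), this gives
$$cx=\operatorname{cl}(sx_1)=\operatorname{cl}(x_2s)=\operatorname{cl}(sx_2)=\operatorname{cl}(x_1s)=xc.$$

For $x_1=sx_2s$ on $E_{a+1}E_b$, we need
$$c_1=-sc_2s+\delta_{ab}\,x_2s+\delta_{a+1,b}\,sx_2.\tag{2.6}$$
In $c_1=(1\otimes\varepsilon\otimes1)s_1(1\otimes\eta'\otimes1)$, insert $1=\sigma\sigma'+\iota\pi$ on the strands $F_{a+1}E_b$. By (Z), the term $\iota\pi$ gives the last two terms of (2.6). By the Koszul rule and (2.2), the other term is
$$-(1\otimes\varepsilon\otimes1)\sigma_3s_1\sigma'_3(1\otimes\eta'\otimes1)=-\operatorname{cl}(s_2s_1s_2)=-\operatorname{cl}(s_1s_2s_1)=-sc_2s.\qquad\square$$

**Lemma 2.2** (cf. [T2, Lemma 2.9]). *In $H^0\operatorname{Tw}\mathcal C$:*

1. *$X_iX_i\cong0$;*
2. *for $|i-j|>1$, $t_{i,j}$ is a closed isomorphism of odd degree;*
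3. *there is an exact triangle $X_{i+1}X_i\xrightarrow{\cap_i}\mathbf 1\xrightarrow{\cup_i}X_iX_{i+1}\to X_{i+1}X_i[1]$;*
4. *$X_iX_{i\pm1}X_i\cong X_i$.*

*Proof.* We have $dt_{i,i}=\pm1$, and $dt_{i,j}=0$ for $|i-j|>1$. This gives (1) and (2). By (I) and (2.4), $F_aE_a$ is the cone of $\pm\varepsilon$, with inclusion $\eta$. By (I) and (2.5), $F_{b+1}E_b$ is the cone of $\pm\eta'$ shifted by $-1$, with projection $\varepsilon'$. This gives (3). For (4), tensor (3) with $X_i$ on the left or $X_{i+1}$ on the right. $\square$

### 2.3. Comparison with Tian's category

**Proposition 2.3.** $\operatorname{Tw}\mathcal C_{\mathbb F_2}=\mathcal{CL}$.

*Proof.* Tian takes all crossings $t_{i,j}$ and the odd dots $x^*$ as generators. His isotopy relations (R1) amount to (Z), (C) and our definitions of these morphisms. His other relations are:

* (R2): double dots vanish;
* (R3): $\pi\iota=1$;
* (R4): the formula for $s^2$, its mate, $\sigma'\sigma=1$ and $\sigma\sigma'+\iota\pi=1$;
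* (R5): the braid relation for all labels;
* (R6): a dot slides through a crossing whenever the two diagrams have the same degree.

On even strands, (R6) is (2.3) for $a\ne b$. One of these two slides, composed with an invertible crossing, always gives $x_1=sx_2s$. Multiplying $\sigma\sigma'+\iota\pi=1$ by $\pi$ or $\iota$, and using $\pi\iota=1=\sigma'\sigma$, gives $\pi\sigma=0=\sigma'\iota$. So his relations imply ours.

Conversely, each of his relations is a rotation of (A), (I) or (2.3), except for the braid relation on words of type $EFE$ and its rotation $FEF$. By (I), we may check that relation after precomposing with $\sigma_2$ and with $1\otimes\iota$.

In the first case, the braid relation on $EEF$ and $\sigma'\sigma=1$ give
$$t_1t_2t_1t_2=t_1^2t_2t_1=t_2t_1=t_2t_1t_2^2.$$
In the second case, $t_2(1\otimes\iota)=0$. By (2.2) and (A), $t_2t_1(1\otimes\iota)$ is a scalar multiple of $\iota\otimes1$, which $t_1$ kills. So both sides vanish.

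The gradings and differentials agree on the generators. $\square$

## 3. Fock modules

This section shows that $\mathcal C$ does not collapse. It extends the construction in [T2, §§4, 6] to arbitrary $k$, and identifies the resulting module with a quotient of the regular module. We ignore differentials until §3.3.

### 3.1. Even diagrams

Let $\mathcal A$ be the graded monoidal category generated by the $E_a$, $s$ and $x$, subject to (A). We write its objects as sequences of integers $a$.

On $n$ strands, morphisms are generated by $s_1,\dots,s_{n-1},x_n$. Up to sign, these satisfy the braid relations of the group $B_n$ of signed permutations. The relation of length four is $x_nx_{n-1}=x_{n-1}x_n$. The square of each generator is $0$ or $1$.

We use standard facts on reduced words and parabolic cosets [GP, Chapters 1–2]. For a given source, a reduced word for $g\in B_n$ defines a morphism $T_g$, unique up to sign. Any word with product $g$ gives $0$ or $\pm T_g$.

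**Lemma 3.1.** *For $v$ of length $n$, the $T_g$ with $g\in B_n$ form a basis of $\bigoplus_w\operatorname{Hom}_{\mathcal A}(v,w)$.*

*Proof.* Deform $\mathcal A$ over $k[\hbar]$, with $\deg\hbar=-2$, by setting $s^2=\hbar$ on $E_aE_a$. The $T_g$ still span.

Let $\mathcal T_n$ be the spin group algebra of $S_n$. Its generators square to $1$, satisfy the three-term braid relations, and anticommute when distant. It is free of rank $n!$, being the twisted group algebra of a double cover of $S_n$ [Kl, §13.1]. Setting $\hbar=1$ and forgetting labels maps the deformed category on $n$ strands to
$$k[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)\rtimes\mathcal T_n.$$
A reduced word has one dot on each strand negated by $g$ and no other dots. So the $T_g$ map to a basis. Hence they satisfy no nontrivial homogeneous relation $\sum\lambda_g\hbar^{m_g}T_g=0$, and they form a $k[\hbar]$-basis. Now set $\hbar=0$. $\square$

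Let $B_{n-1}$ be the stabilizer of the first strand. Let $z$ be the sign change of that strand. It has reduced word $s_1\cdots s_{n-1}x_ns_{n-1}\cdots s_1$, so $T_z=x_1$.

The double cosets of $B_{n-1}$ are $B_{n-1}$, $zB_{n-1}$ and, if $n\geq2$, $B_{n-1}s_1B_{n-1}$. An element of the last is uniquely $gs_1h$, with $g,h\in B_{n-1}$ and $g$ minimal in $gB_{n-2}$, and the lengths add. Lemma 3.1 therefore gives
$$\operatorname{Hom}(av,bw)\cong\big(\operatorname{Hom}(a\,{-},w)\otimes_{\mathcal A}\operatorname{Hom}(v,b\,{-})\big)\oplus\big(\operatorname{Hom}(a,b)\otimes\operatorname{Hom}(v,w)\big).\tag{3.1}$$
The first summand embeds by
$$g\otimes h\mapsto(-1)^{|g|}(1\otimes g)s_1(1\otimes h).\tag{3.2}$$
Indeed, it is spanned by the $T_g\otimes T_h$ with $g$ minimal, and these map to distinct basis elements up to sign.

Let $\Omega_m=E_mE_{m+1}\cdots$. Define $\mathcal C^\infty$ to have as objects the semi-infinite words $U\Omega_m$, with
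$$\operatorname{Hom}(U\Omega_m,V\Omega_m)=\varinjlim_N\operatorname{Hom}_{\mathcal C}(UE_m\cdots E_N,\,VE_m\cdots E_N).$$
Define $\mathcal A^\infty$ in the same way. The decomposition (3.1) passes to this limit.

### 3.2. The action

Let $\mathcal P$ be the category of finite sums of shifts of the right modules $P_w=\operatorname{Hom}(-,w)$ over $\mathcal A$, or over $\mathcal A^\infty$. Module maps commute with the right action without signs.

**Proposition 3.2.** *In both cases the graded category $\mathcal C$ acts on $\mathcal P$, with $E_aP_w=P_{aw}$ and $(F_aM)(v)=M(av)$.*

*Proof.* First take $\mathcal A$.

*The first adjunction.* The morphisms $s,x$ act by composition, and (A) holds. Induction $E_a$ is left adjoint to restriction $F_a$, which defines $\eta$ and $\varepsilon$. By the Koszul rule, $\sigma$ is the map (3.2), while
$$x^*(m)=mx_1,\qquad s^*(m)=(-1)^{|m|}ms_1.$$
So (3.1) says that $(\sigma\ \ \iota)$ is invertible. Since $F_aP_\emptyset=0$, induction on the length of $w$ shows that $F_aP_w\in\mathcal P$.

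*The second adjunction.* Define $\varepsilon'$ to be the projection $\operatorname{tr}:\operatorname{Hom}((a+1)v,aw)\to\operatorname{Hom}(v,w)$ given by (3.1). Thus $\operatorname{tr}(x\otimes f)=f$, and $\operatorname{tr}T_g=0$ unless $g\in zB_{n-1}$. We claim that $\varepsilon'$ is a counit, that is, that
$$\operatorname{Hom}(w,av)\to\operatorname{Hom}(F_{a+1}P_w,P_v),\qquad f\mapsto\operatorname{tr}(f\circ-),$$
is bijective. Both sides vanish if $w$ is empty.

Let $w$ have length $n\ge1$. Cut the reduced word for $z$ as $p_\ell q_\ell$, where $q_\ell$ has length $\ell$ and $0\le\ell\le2n-1$. The $q_\ell$ and $p_\ell$ are the minimal representatives of $B_n/B_{n-1}$ and $B_{n-1}\backslash B_n$. Label the strands by $w$ at the cut. Since $p_\ell q_\ell=x_1$, the source of $q_\ell$ has the form $(a+1)v_\ell$ exactly when the target of $p_\ell$ is $av_\ell$. Let $L$ be the set of such $\ell$.

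By Lemma 3.1, $F_{a+1}P_w$ is free on the $q_\ell$ with $\ell\in L$, and
$$\operatorname{Hom}(w,av)=\bigoplus_{\ell\in L}\big(1\otimes\operatorname{Hom}(v_\ell,v)\big)p_\ell.$$
We have $\operatorname{tr}(p_\ell q_\ell)=1$. For $m<\ell$ the word $p_\ell q_m$ is shorter than $z$, so its trace is zero. The pairing is thus unitriangular, which proves the claim. This defines $\eta'$, and (Z) holds.

*Relation (I).* Since $(\sigma\ \ \iota)$ is invertible, it suffices to check that $\binom{\sigma'}\pi$ is a left inverse. The identities $\pi\iota=1$ and $\pi\sigma=0$ hold by definition if $b=a-1$. If $b=a$, they follow from $\pi(f)=\operatorname{tr}(x_1f)$ and $x_1s_{a,a}=0$.

By adjunction and the last identity in (2.2), the relation $\sigma'\sigma=1$ is equivalent to
$$(-1)^{|g|}\operatorname{tr}\big(s_1(1\otimes g)s_1\big)=1\otimes\operatorname{tr}g\qquad\text{for }g\in\operatorname{Hom}(av,(a-1)w).$$
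For $g=x\otimes f$, this follows from $sx_2s=x_1$. For $g$ in the first summand of (3.1), both sides vanish by the braid relation. Similarly, $\sigma'\iota=0$ is equivalent to $\operatorname{tr}(s_1)=0$ if $b=a$, and to $\operatorname{tr}(s_1x_1)=0$ if $b=a-1$. The first holds by definition and the second by (2.3).

*Relation (C).* By adjunction, the two relations are equivalent to
$$\operatorname{tr}(fx_1)=\operatorname{tr}(x_1f),\qquad(-1)^{|f|}\operatorname{tr}^2(fs_1)=-\operatorname{tr}^2(s_1f).$$
In the first, $f\in\operatorname{Hom}(av,aw)$. Both sides equal $h$ if $f=1\otimes h$. Both vanish on the first summand of (3.1), by (2.3).

For the second, let $z'$ be the sign change of the second strand. Then $\operatorname{tr}^2T_g=0$ unless $g\in zz'B_{n-2}$, and elements of this coset commute with $s_1$. So both sides vanish on $T_g$ unless $g\in s_1zz'B_{n-2}$. It remains to take $f=x_2s_1x_2(1\otimes1\otimes h)$. Then
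$$s_1f=x\otimes x\otimes h,\qquad fs_1=(-1)^{|h|}x\otimes x\otimes h,$$
and $|f|\equiv|h|+1\pmod 2$, as required.

*The semi-infinite case.* Here $F_aP_{\Omega_m}=0$ for $m>a$, because labels cannot increase along a strand. This starts the induction in the first step.

In the second step, use an initial segment of $w$ beyond which all entries exceed $a+1$. The $q_\ell$ with $\ell\in L$ are the morphisms $s_{j-1}\cdots s_1$ with $w_j=a+1$, and $x_js_{j-1}\cdots s_1$ with $w_j=a$. They and the $p_\ell$ are unchanged when the segment is lengthened, so the argument passes to the limit. Each remaining identity involves only finitely many strands. $\square$

### 3.3. Fock modules as quotients

Let $\mathcal V_0$ be the quotient of $\mathcal C$ by the span of the morphisms that factor through a word $UF_a$. Let $\mathcal V$ be the quotient of $\mathcal C^\infty$ by the span of the morphisms that factor through some $UF_a\Omega_m$ with $a<m$. Both ideals are stable under $d$ and under tensoring on the left. So $\mathcal V_0$ and $\mathcal V$ are dg module categories over $\mathcal C$.

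**Proposition 3.3.** *The graded functors $\mathcal A\to\mathcal V_0$ and $\mathcal A^\infty\to\mathcal V$ are fully faithful.*

*Proof.* We use the method of mates from Chuang–Rouquier [CR, §5.2]. Adjoin finite sums and shifts to the target, and call the resulting functor on $\mathcal P$ by $\Psi$. Acting on $P_\emptyset$, or on the $P_{\Omega_m}$, defines a functor $\Phi$ in the other direction, with $\Phi\Psi\cong\mathrm{id}$.

There are evident isomorphisms $\theta_{E_a}:\Psi E_a\to E_a\Psi$. Let $\theta_{F_a}$ be the composite
$$\Psi F_a\xrightarrow{\eta}F_aE_a\Psi F_a\cong F_a\Psi E_aF_a\xrightarrow{\varepsilon}F_a\Psi.$$
Composing these defines $\theta_U:\Psi U\to U\Psi$ for every word $U$. Call $f:U\to V$ *compatible* if $\theta_V\circ\Psi f=f\Psi\circ\theta_U$. Compatible morphisms are closed under linear combinations, composition and tensor product. They include $s,x,\eta,\varepsilon$, and hence $\sigma$ and $\iota$.

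The map $(\sigma\ \ \iota)$ is invertible on both module categories. So if $\theta_{F_a}$ is invertible at $P_w$, it is invertible at $P_{bw}$. It is invertible at $P_\emptyset$, or at $P_{\Omega_m}$ with $m>a$, since there its source and target are zero. Thus every $\theta_U$ is invertible.

It follows that the components of $(\sigma\ \ \iota)^{-1}$ are compatible, and these include $\varepsilon'$. Then $\eta'$ is compatible, since a counit determines its unit. So every morphism of $\mathcal C$ is compatible. Evaluating the $\theta_U$ at $P_\emptyset$, or at the $P_{\Omega_m}$, gives $\Psi\Phi\cong\mathrm{id}$. $\square$

## 4. The vanishing lemma

Write $\langle Y\rangle=\operatorname{Hom}_{\mathcal C}(\mathbf 1,Y)$. By (2.1), there are isomorphisms of complexes
$$\operatorname{Hom}(U,V)\cong\langle U^*V\rangle\cong\langle VU^\dagger\rangle,\qquad\langle X_iY\rangle\cong\langle YX_{i+2}\rangle.\tag{4.1}$$
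We call the last one *cycling*.

**Lemma 4.1.** *Suppose all labels of $Y$ are at least $i+2$. Then $\langle X_iY\rangle$ is zero if $i$ is odd, and acyclic if $i$ is even.*

*Proof.* Say that a morphism is *above $j$* if it is a linear combination of diagrams in the generators in which every label, including the internal ones, is at least $j$. The crossing $t_{p,q}$ is above $\min(p,q)$, because $\rho$ only lowers labels. Given $j$, let $\beta_U:UX_{j-2}\to X_{j-2}U$ be the composite of crossings.

*Step 1. If $g:U\to V$ is homogeneous and above $j$, then*
$$\beta_V(g\otimes1)=\pm(1\otimes g)\beta_U.\tag{4.2}$$

Let $j$ be even. Use $\sigma'$ in place of $t=-\sigma'$ in $\beta_U$; this changes $\beta_U$ by a sign depending only on $U$. Then (4.2) holds with sign $+$ for each generator above $j$. For $s$ it is the braid relation, and for $x$ it is (2.3). For cups and caps, (2.2) gives
$$\begin{aligned}\sigma'_1s_2(\eta\otimes1)&=\sigma'_1\sigma_1(1\otimes\eta),&(1\otimes\varepsilon)s_1\sigma'_2&=(\varepsilon\otimes1)\sigma_2\sigma'_2,\\ s_1\sigma'_2(\eta'\otimes1)&=s_1^2(1\otimes\eta'),&(1\otimes\varepsilon')\sigma'_1s_2&=(\varepsilon'\otimes1)s_2^2.\end{aligned}$$
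The double crossings on the right are identities, since their labels differ by at least two.

The only odd generator involves two strands, and all generators preserve the parity of word length. By the Koszul rule, (4.2) therefore holds for every diagram above $j$ with the sign $(-1)^{|g|\operatorname{length}(U)}$. So it holds for homogeneous linear combinations.

Let $j$ be odd. Apply the even case to the strand $X_{j-3}$, and bend both ends of that strand using $\eta'$ and $\varepsilon'$. This shows that $g$ commutes, up to sign, with the composites of crossings $X_{j-2}U\to UX_{j-2}$. These are inverse to the $\beta_U$ up to sign, which proves (4.2).

*Step 2. Lowering a leg.* Define $R:\operatorname{Hom}(X_j,Y)\to\operatorname{Hom}(X_{j-2},Y)$ by
$$R(g)=(\cap_{j-2}\otimes1_Y)\big(1_{X_{j-1}}\otimes\beta_Y(g\otimes1)\big)(\cup_{j-1}\otimes1_{X_{j-2}}).$$
Under (4.1), $R$ is up to sign the map $\langle X_{j-1}Y\rangle\to\langle YX_{j-1}\rangle$ that crosses $X_{j-1}$ over $Y$. If all labels of $Y$ are at least $j+1$, then $R$ is therefore an isomorphism of complexes, up to shift and sign.

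If $g$ is homogeneous and above $j$, Step 1 gives $R(g)=\pm g\kappa_j$, where
$$\kappa_j=R(1_{X_j}):X_{j-2}\to X_j.$$
Under adjunction, $\kappa_j$ corresponds to $\pm t_{j-1,j}\circ\cup_{j-1}$. For even $j$ this is $\pm\sigma'\eta$, which is zero by (I). For odd $j$ it is $\pm\sigma\eta'$, which is exact by (2.5).

*Step 3. Iteration.* Put $j=i+1$, so that $\langle X_iY\rangle\cong\operatorname{Hom}(X_j,Y)$. A homogeneous element $g$ is above some $r$. Then $R^m(g)$ is above $\min(r,j-2m)$, and this equals $j-2m$ for large $m$. For such $m$,
$$R^{m+1}(g)=\pm R^m(g)\,\kappa_{j-2m}.$$
If $i$ is odd, this is zero. If $i$ is even and $g$ is closed, it is exact. Since $R^{m+1}$ is an isomorphism of complexes up to shift and sign, $g$ is zero or exact, respectively. $\square$

**Corollary 4.2.** *If all labels of $U$ and $V$ are at least $i+2$, then inserting $\cup_i$ is a quasi-isomorphism $\langle UV\rangle\to\langle UX_iX_{i+1}V\rangle$.*

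*Proof.* By Lemma 2.2(3), it suffices to show that $\langle UX_{i+1}X_iV\rangle$ is acyclic. Crossing and cycling identify this complex, up to shift, with
$$\langle UX_{i+1}VX_i\rangle\cong\langle X_{i-2}UX_{i+1}V\rangle,$$
to which Lemma 4.1 applies. $\square$

## 5. The basis theorem

In this section we forget the differential and suppress shifts.

**Proposition 5.1.** *There is an isomorphism $\langle Y\rangle\cong\operatorname{End}(\mathbf 1)^{\oplus\operatorname{wk}(Y)}$. Its components, and those of its inverse, are given by tensoring and composing with fixed morphisms.*

*Proof.* Induct on the length of $Y$, the empty word being trivial. Every generator preserves the number of even letters minus the number of odd letters. So if $Y$ is nonempty and has no odd letter, both sides vanish. Since $\mu(i,j)=\mu(j,i+2)$, cycling preserves $\operatorname{wk}$. We may thus assume $Y=F_aU$.

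Move $F_a$ to the right through $U$. Use (I) to pass even letters, invertible crossings to pass $F_b$ with $b\ne a$, and the identity to pass $F_a$. Then cycle back. Let $U_p$ be the $p$th letter of $U$, and $U^{(p)}$ the word with that letter deleted. We obtain
$$\langle F_aU\rangle\cong\langle F_{a-1}U\rangle\oplus\bigoplus_{p:\ U_p\in\{E_a,E_{a-1}\}}\langle U^{(p)}\rangle.\tag{5.1}$$

Iterate (5.1). By Lemma 4.1 the first summand is eventually zero. A letter $U_p=E_b$ contributes once for each $a'\le a$ with $a'\in\{b,b+1\}$, that is, $\mu(2a-1,2b)$ times. This is the expansion of $\operatorname{wk}(F_aU)$ according to the partner of the first letter. $\square$

**Proof of part (1).** Proposition 3.3 gives $\operatorname{End}_{\mathcal V_0}(\mathbf 1)=k\cdot1$. To prove $\operatorname{End}_{\mathcal C}(\mathbf 1)=k$, we must show that every composite $\mathbf 1\to UF_a\to\mathbf 1$ is zero.

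By (I), $UF_a$ is a direct sum of words $N$ that contain an odd letter and have all even letters before all odd letters. Suppose $\operatorname{Hom}(\mathbf 1,N)\ne0$. By Proposition 5.1, the letters of $N$ can be paired, even with odd, so that each odd label exceeds its partner. Hence the sum of the odd labels exceeds the sum of the even labels.

The word $N^*$ also has its even letters first. Applying the same argument to $\operatorname{Hom}(N,\mathbf 1)\cong\langle N^*\rangle$ shows that $\operatorname{Hom}(N,\mathbf 1)\neq0$ forces the opposite strict inequality. So one of the two spaces is zero.

Thus $\operatorname{End}(\mathbf 1)=k$. The rank formula follows from Proposition 5.1 and (4.1).

Unwinding (5.1) gives the basis of $\langle F_aU\rangle$ recursively:

1. Choose a letter $U_p=E_b$, an integer $a'\in\{b,b+1\}$ with $a'\le a$, and a basis diagram of $\langle U^{(p)}\rangle$.
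2. Insert $\iota:\mathbf 1\to F_{a'}E_b$ at position $p$, and cross its odd leg to the left end.
3. Repeat $a-a'$ times: cycle this leg to the right end and cross it back to the left end.

Crossings of equal labels are replaced by identities throughout. Cycling and adjunction transport these bases to all morphism spaces. $\square$

**Corollary 5.2.** *A graded $k$-linear monoidal functor out of $\mathcal C$ that is injective on $\operatorname{End}(\mathbf 1)=k$ is faithful.*

*Proof.* Its kernel is a tensor ideal. Adjunction and the components of the isomorphism in Proposition 5.1 preserve tensor ideals. So every coordinate of an element of the kernel is zero. $\square$

## 6. Proof of Tian's conjecture

### Stackability

Mark points $l_p$ and $r_p$, $p\in\mathbb Z$, on the two sides of a vertical strip. The dividing set of $X_i$ is the Temperley–Lieb diagram that joins $l_i$ to $l_{i+1}$, joins $r_i$ to $r_{i+1}$, and is horizontal at the other levels. Words correspond to concatenations.

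Given $U$ and $V$, truncate both diagrams to a range of levels $p_0\le p\le p_1$ containing all nonhorizontal arcs. Order the endpoints cyclically as
$$l_{p_0},\dots,l_{p_1},r_{p_1},\dots,r_{p_0}.$$
Join each endpoint of $V$ to the next endpoint of $U$. Let $\lambda(U,V)$ be the number of circles obtained. Adding a horizontal level only lengthens one arc, so $\lambda$ is independent of the truncation.

These circles form the dividing set on the boundary of (rectangle)$\times[0,1]$ after rounding edges. By the theorems of Giroux and Eliashberg, a tight contact structure with this boundary exists exactly when there is one circle; see [Ma, HT]. So $V$ is *stackable over* $U$ exactly when $\lambda(U,V)=1$. The direction of rounding is that of [T2], in which $X_iX_{i+1}$ is stackable over $\mathbf 1$.

Put $\lambda(Y)=\lambda(\mathbf 1,Y)$. It counts the circles in the closure of $Y$ that joins $l_p$ to $r_{p+2}$, joins $r_{p_0}$ to $r_{p_0+1}$, and joins $l_{p_1-1}$ to $l_{p_1}$. Sliding a letter along the joining arcs gives
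$$\lambda(X_iU,V)=\lambda(U,X_{i-1}V),\qquad\lambda(X_iY)=\lambda(YX_{i+2}).$$

### Proof of part (2)

By these identities and (4.1), it suffices to prove the following claim.

> The cohomology of $\langle Y\rangle$ is a shift of $k$ if $\lambda(Y)=1$, and zero otherwise.

We induct on the length of $Y$. The empty word is covered by $\operatorname{End}(\mathbf 1)=k$ and $\lambda(\mathbf 1)=1$.

Cycling and commuting distant letters preserve $\lambda$, and preserve $\langle Y\rangle$ up to shift. If $Y$ contains $X_jX_j$, then $\langle Y\rangle$ is acyclic and $\lambda(Y)\ge2$. If $Y$ contains $X_jX_{j\pm1}X_j$, we replace this by $X_j$. The dividing set is unchanged, and so is the cohomology by Lemma 2.2(4), so induction applies.

Call a word *reduced* if commuting distant letters produces neither pattern. As in Jones's reduction of Temperley–Lieb words [Jo], the least label $i$ of a reduced word occurs only once. Indeed, the segment between two consecutive occurrences of $i$ would be a shorter reduced word with labels at least $i+1$. By induction it contains $i+1$ at most once, and commuting then produces a forbidden pattern.

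We may assume $Y$ is reduced. Cycle until its least letter $X_i$ comes first. The letters that move are raised, so $X_i$ remains the unique least letter. If the new word is not reduced, we are done. Otherwise it is $X_iY'$, where $Y'$ has labels at least $i+1$ and contains $X_{i+1}$ at most once. Take $p_0=i$.

*Case 1: $Y'$ does not contain $X_{i+1}$.* The complex is acyclic by Lemma 4.1. The right arc of $X_i$ closes up with the arc joining $r_i$ to $r_{i+1}$. This circle misses $l_i$, so $\lambda\ge2$.

*Case 2: $Y'$ contains $X_{i+1}$ once.* Commute the word into the form $UX_iX_{i+1}V$, where $U$ and $V$ have labels at least $i+2$. By Corollary 4.2, its cohomology is that of $\langle UV\rangle$.

In the closure, the arc from $l_i$ to $l_{i+1}$ joins $r_{i+2}$ to $r_{i+3}$. The strand entering $X_iX_{i+1}$ from the left at level $i+2$ runs to $r_i$, returns from $r_{i+1}$, and leaves to the right at level $i+2$. So the closure is that of $UV$ with lowest level $i+2$. Hence $\lambda(UX_iX_{i+1}V)=\lambda(UV)$, and induction applies. $\square$

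## 7. The derived equivalence and K-theory

We use two standard results. K-theory is additive on semiorthogonal decompositions and commutes with filtered colimits; see [Ke]. Also, a dense triangulated subcategory is determined by the image of its Grothendieck group [Th, Theorem 2.1].

**Lemma 7.1.** *Suppose $H^0\operatorname{Tw}\mathcal D$ is generated, under shifts and cones, by objects $Y_S$ indexed by a poset. Suppose $H^*\operatorname{Hom}(Y_S,Y_T)$ is $k\cdot1$ for $S=T$, is $k$ or $0$ for $S<T$, and is zero otherwise. Then the $[Y_S]$ form a basis of $K_0(\operatorname{Tw}\mathcal D)$, and*
$$K_n(\operatorname{Perf}\mathcal D)\cong K_0(\operatorname{Tw}\mathcal D)\otimes K_n(k).$$
*If $K_0(k)=\mathbb Z$, then $H^0\operatorname{Tw}\mathcal D$ is idempotent complete.*

*Proof.* The classes $[Y_S]$ span. They are independent because the Euler form, computed over a residue field of $k$, is unitriangular. Any finite set of the $Y_S$ generates a thick subcategory with a semiorthogonal decomposition into copies of $\operatorname{Perf}k$. Passing to the union gives the K-groups. If $K_0(k)=\mathbb Z$, the dense subcategory $H^0\operatorname{Tw}\mathcal D$ of $H^0\operatorname{Perf}\mathcal D$ surjects on $K_0$, so the two are equivalent. $\square$

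### Proof of part (3)

For a finite set $S$, let $Y_S$ be the increasing word with label set $S$. For $S\preceq T$, the decomposition of $T\setminus S$ into pairs $\{i,i+1\}$ is unique. Inserting the corresponding cups gives a closed morphism $\phi_{S,T}:Y_S\to Y_T$ of degree zero. Disjoint cups commute, so this defines a dg functor $k\Pi_J\to\mathcal C_J$.

We show that it is a quasi-isomorphism on morphism complexes, by induction on $|S|+|T|$. The case $S=T=\emptyset$ is part (1). Otherwise let $i=\min(S\cup T)$, and let a prime denote removal of $i$.

*Suppose $i\in S$.* Then $\operatorname{Hom}(Y_S,Y_T)\cong\langle X_{i-1}Y_TY_{S'}^\dagger\rangle$.

* If $i\notin T$, this is acyclic by Lemma 4.1, and $S\not\preceq T$.
* If $i\in T$, Corollary 4.2 shows that $1_{X_i}\otimes-$ is a quasi-isomorphism $\operatorname{Hom}(Y_{S'},Y_{T'})\to\operatorname{Hom}(Y_S,Y_T)$. We have $S\preceq T$ exactly when $S'\preceq T'$, and then $\phi_{S',T'}$ maps to $\phi_{S,T}$.

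*Suppose $i\notin S$.* Then $\operatorname{Hom}(Y_S,Y_T)\cong\langle X_iY_{T'}Y_S^\dagger\rangle$, and the labels of $Y_S^\dagger$ are at least $i+2$.

* If $i+1\notin T$, this is acyclic by Lemma 4.1, and $S\not\preceq T$.
* If $i+1\in T$, put $T''=T\setminus\{i,i+1\}$. Corollary 4.2 shows that $\cup_i\otimes-$ is a quasi-isomorphism $\operatorname{Hom}(Y_S,Y_{T''})\to\operatorname{Hom}(Y_S,Y_T)$. We have $S\preceq T$ exactly when $S\preceq T''$, and then $\phi_{S,T''}$ maps to $\phi_{S,T}$.

The $Y_S$ with $S\subseteq J$ generate $H^0\operatorname{Tw}\mathcal C_J$. This follows from Lemma 2.2(1)–(3), by induction on the length of a word and then on its number of inversions. So $\operatorname{Tw}(k\Pi_J)\to\operatorname{Tw}\mathcal C_J$ is a quasi-equivalence, and Lemma 7.1 applies.

By Lemma 2.2, $a_i\mapsto[X_i]$ defines a ring map $Cl_J\to K_0(\operatorname{Tw}\mathcal C_J)$. It sends the increasing monomials, which span $Cl_J$, to the basis $[Y_S]$. Hence it is an isomorphism. $\square$

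### Proof of part (4)

Write an object of $\mathcal V$ as $U\Omega_m$, with $m>a$ for every $F_a$ in $U$. Use Lemma 2.2 to move the odd letters of $U$ to its right end, where they give zero objects, and to sort the even letters. This shows that the strictly increasing even words generate $H^0\operatorname{Tw}\mathcal V$.

Let $v,w$ be two such words. By Proposition 3.3 and Lemma 3.1, $\operatorname{Hom}_{\mathcal V}(v,w)$ has a basis of morphisms $T_g$. The strand starting at $v_p$ ends with label $v_p$ or $v_p-1$. These end labels are distinct and weakly increasing in $p$, so the underlying permutation is trivial.

Hence $\operatorname{Hom}_{\mathcal V}(v,w)$ is $k$, spanned by a product of dots, if $w$ is obtained from $v$ by lowering finitely many entries by one. Otherwise it is zero. Lemma 7.1 applies, with the termwise order reversed.

In the resulting basis of $K_0$, the class $[E_j]$ acts by wedging with $j$, because crossings have odd degree and $E_jE_j\cong0$. The class $[F_j]$ kills $[\Omega_m]$ for $m>j$. So $K_0(\operatorname{Tw}\mathcal V)\cong\Lambda$, and the other K-groups follow from Lemma 7.1.

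Finally, $\operatorname{End}_{\mathcal V}(\Omega_m)=k$. The action functor from $\mathcal C$ to endofunctors of $\mathcal V$ is therefore injective on $\operatorname{End}(\mathbf 1)$. It is faithful by Corollary 5.2. $\square$
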